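# On the block complexity of monotone Cartesian variational inequalities: nested randomization and almost optimal schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nash games with many players give rise to monotone variational inequalities with $d$ blocks, in which one block of the mapping is much cheaper to evaluate than the whole. When every block is $\bar L$-Lipschitz, the best known worst-case bounds for reaching a gap $\epsilon$ are of order $d^{3/2}\bar L/\epsilon$ block evaluations, which mirror-prox already attains. We show that the randomized complexity is $d^{1+o(1)}\bar L/\epsilon$. First, we develop a stochastic mirror-prox method whose block updates follow nested random subsets. It attains this bound on any Cartesian product of compact convex sets, in Bregman geometry. Second, for monotone equations with block constants $L_i$ and noise of variance $\sigma^2$, a different recursion uses $d^{o(1)}(\sum_iL_i/\epsilon+d\sigma^2/\epsilon^2)$ evaluations. Third, we prove lower bounds that match both results up to the factor $d^{o(1)}$. We also show that deterministic methods need order $d^{3/2}\bar L/\epsilon$ evaluations, so randomization is worth a factor $d^{1/2-o(1)}$.

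## 1 Introduction

Let $X=\prod_{i=1}^dX_i$, where each $X_i\subset\mathbb R^{n_i}$ is nonempty, compact and convex. Let $F(x)=\mathsf E[F(x,\xi)]$ be a monotone mapping with blocks $F_1,\dots,F_d$. The stochastic Cartesian variational inequality asks for $x^*\in X$ such that
$$\langle F(x^*),x-x^*\rangle\ge0\qquad\text{for all }x\in X.\tag{SCVI}$$
We measure accuracy by the gap function
$$G(x)=\sup_{u\in X}\langle F(u),x-u\rangle .$$
We measure cost by the number of *block queries*, each of which returns one vector $F_i(x,\xi)$. As in [5, 10], each block is Lipschitz in the whole vector:
$$\|F_i(x)-F_i(y)\|_{*i}\le L_i\|x-y\|,\qquad L_i>0.\tag{1}$$
Put
$$\bar L=\Big(\frac1d\sum_iL_i^2\Big)^{1/2},\qquad L_\Sigma=\sum_iL_i\le d\bar L.$$
The Lipschitz constant $L$ of $F$ can be as large as $\sqrt d\,\bar L$. Two classes of problems motivate this model.

**Monotone Nash games:** Here $F_i$ is the gradient of player $i$'s cost with respect to that player's strategy. If strategies are scalar and all interactions satisfy $|\partial F_i/\partial x^j|\le1$, then $L_i=\sqrt d$ is valid, whereas $L$ can equal $d$.

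**Large systems of monotone equations:** Unconstrained games and convex-concave saddle-point problems lead to $F(x)=0$ on $\mathbb R^n$. Then $X$ serves only as a bounded comparison set, and $G$ is the restricted gap.

In convex minimization, random block updates provably reduce the total work [14]. We ask how much they can save for a general monotone mapping.

*Full-block methods:* Mirror-prox [12] and its stochastic version (SMP) [9] use order $d(L/\epsilon+\sigma^2/\epsilon^2)$ block queries, where we suppress the size of $X$. In the worst case the first term is $d^{3/2}\bar L/\epsilon$.

*Block and variance-reduced methods:* Yousefian, Nedić and Shanbhag [21] introduced a randomized block SMP method, assuming a Lipschitz condition only in each block's own variable. They obtained rates for strongly pseudo-monotone mappings and for convex minimization. Their rate for merely monotone mappings requires updating every block.

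Under (1), later methods attain the rate $1/\epsilon$ with exact queries. The coefficients of $1/\epsilon$ are as follows.

| Method | General $L_i$ | All $L_i=\bar L$ |
|---|---|---|
| Mirror-prox [12], cyclic extrapolation [18] | $d^{3/2}\bar L$ | $d^{3/2}\bar L$ |
| Block operator extrapolation [10] | $d^2\max_iL_i$ | $d^2\bar L$ |
| Variance reduction with importance sampling [1] | $\sqrt d\,L_\Sigma$ | $d^{3/2}\bar L$ |
| Diakonikolas [5] | $(\sum_i\sqrt{L_i})^2$ | $d^2\bar L$ |
| Theorem 1 (Cartesian constraints) | $d^{1+o(1)}\bar L$ | $d^{1+o(1)}\bar L$ |
| Theorem 2 (equations) | $d^{o(1)}L_\Sigma$ | $d^{1+o(1)}\bar L$ |
| Theorem 3 (randomized lower bound) | $L_\Sigma$ | $d\bar L$ |

The closest work is [5]. It points out that earlier analyses show no clear benefit from block updates, and it proves a benefit when the $L_i$ are very uneven. For multiblock saddle-point problems, the bounds of [15] contain the square root of an overlap parameter, which equals $d$ under dense coupling. Block methods under weak Minty or cocoercivity conditions are studied in [16]. Speedups for bilinear problems, such as [4], use access to the rows and columns of a matrix.

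*Summary and main contributions:*

*(i) An almost linear dependence on the number of blocks.* Theorem 1 lowers the exponent of $d$ from $3/2$ to $1+o(1)$, using only feasible points and block prox steps. The main observation is that solving a proximal subproblem on a random subset of the blocks contracts the error of the entire subproblem, whatever the value of $L$. We apply this observation recursively. With exact queries, only monotonicity and (1) are needed. With noise, the sampled mappings must have these two properties, and the noise must be controlled uniformly over $X$.

*(ii) Arbitrary block constants and general noise.* For equations, Theorem 2 attains the coefficient $L_\Sigma$ up to $d^{o(1)}$. It requires only unbiased samples with bounded variance.

*(iii) Lower bounds.* Theorem 3 shows that these bounds are optimal up to $d^{o(1)}$, the first in terms of $\bar L$ and the second for every vector $(L_i)$. It also shows that no deterministic method improves the exponent $3/2$.

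Section 2 recalls prox mappings. Section 3 presents the nested method, and Sections 4 and 5 analyze it. Section 6 treats equations, Section 7 proves the lower bounds, and Section 8 concludes.

**Notation:** Block $i$ of $x$ is $x^i$, with norm $\|\cdot\|_i$ and dual norm $\|\cdot\|_{*i}$. We set $\|x\|^2=\sum_i\|x^i\|_i^2$, so that $\|g\|_*^2=\sum_i\|g^i\|_{*i}^2$. For a random scalar or vector $Y$, we write $[\![Y]\!]=(\mathsf E\|Y\|^2)^{1/2}$. We assume $d\ge16$ and define
$$\chi=\exp\sqrt{\ln d\,\ln\ln d}=d^{o(1)},\qquad q=\lceil\chi\rceil\in[2,d].$$
Constants in $O(\cdot)$ are absolute. For any absolute constant $C$,
$$k=O(\log_qd)\quad\Longrightarrow\quad(C\ln d)^k\le\chi^{O(1)}.\tag{2}$$

## 2 Preliminaries

Let $\omega_i$ be continuously differentiable and $1$-strongly convex on $X_i$. Define
$$D_i(x,u)=\omega_i(u)-\omega_i(x)-\langle\nabla\omega_i(x),u-x\rangle,\qquad D(x,u)=\sum_iD_i(x^i,u^i).$$
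The prox mapping $P(x,g)=\operatorname{argmin}_{u\in X}\{\langle g,u\rangle+D(x,u)\}$ acts block by block. For the initial point $x_0\in X$, let $\Theta=\max_{u\in X}D(x_0,u)$. The following facts are standard [9, 12].

**Lemma 1 (Prox inequalities).** *Let $x,u\in X$ and $x^+=P(x,g)$. Then $D(x,u)\ge\frac12\|x-u\|^2$, and*

(a) $\langle g,x^+-u\rangle\le D(x,u)-D(x^+,u)-D(x,x^+)$;

(b) $\langle g,x-u\rangle\le D(x,u)-D(x^+,u)+\frac12\|g\|_*^2$.

A *proximal subproblem* consists of a continuous monotone mapping $H$ on $X$ and continuous $1$-strongly convex functions $\psi_i$ on $X_i$. With
$$b_i(g)=\operatorname*{argmin}_{v\in X_i}\{\langle g,v\rangle+\psi_i(v)\},$$
the task is to find $y$ such that $y^i=b_i(H_i(y))$ for all $i$.

To measure the error, we use a blockwise form of Fukushima's regularized gap [6]. For $u\in X_i$, define $e_i(u,g)\ge0$ by
$$\tfrac12e_i(u,g)^2=\max_{v\in X_i}\{\langle g,u-v\rangle+\psi_i(u)-\psi_i(v)\}.\tag{3}$$
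The maximum is attained at $b_i(g)$, and $e_i(b_i(g),g)=0$. For a set $S$ of blocks, put
$$\mathcal E_S(x)^2=\sum_{i\in S}e_i(x^i,H_i(x))^2.$$
We omit $S$ when it contains all blocks.

**Lemma 2 (Properties of the block error).**

(a) $\|u-b_i(g)\|_i\le e_i(u,g)$.

(b) $\langle g'-g,b_i(g')-b_i(g)\rangle\le-\|b_i(g')-b_i(g)\|_i^2$. *In particular, $b_i$ is $1$-Lipschitz.*

(c) $e_i(u,g')\le e_i(u,g)+\|g'-g\|_{*i}$.

*Proof.* See Appendix 9.1. ∎

## 3 Nested block stochastic mirror-prox algorithm: assumptions and outline

**Assumption 1 (Constrained problem).**

(a) For almost every $\xi$, the mapping $F(\cdot,\xi)$ is monotone on $X$ and satisfies (1) there. A sample may be used in several queries.

(b) $\mathsf E\sup_{x\in X}\|F(x,\xi)-F(x)\|_*^2\le\sigma^2$.

This covers every deterministic monotone problem satisfying (1), with $\sigma=0$. It also covers additive noise.

The inner routine makes ordinary block prox steps in a particular random order. Let $M=\lceil12q\ln d\rceil$.

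> **Algorithm 1.** $\mathrm{Sweep}(S,x)$
>
> Repeat the following step $M$ times, then return $x$.
>
> - If $S=\{i\}$, set $x^i\leftarrow b_i(H_i(x))$.
> - Otherwise, draw a uniformly random $T\subset S$ of size $\lceil|S|/q\rceil$ and set $x\leftarrow\mathrm{Sweep}(T,x)$.

Unequal constants are handled by splitting blocks. The routine $\mathrm{Solve}(y)$ makes $c_i=\lceil L_i^2/\bar L^2\rceil$ copies of $y^i$ and runs Sweep on the set of all copies. It evaluates $H$ at the *averaged point*, whose block $i$ is the mean of the copies of that block. An update overwrites one copy of block $i$ with $b_i(H_i(\cdot))$ evaluated there. The final averaged point is returned. For equal constants, Solve is simply Sweep on all blocks.

> **Algorithm 2.** Nested block SMP, with stepsize $\gamma$
>
> For $k=0,\dots,K-1$:
>
> 1. Draw independent samples $\tilde\xi_k,\xi_k$. Set $H=\gamma F(\cdot,\tilde\xi_k)$ and $\psi_i=D_i(x_k^i,\cdot)$.
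> 2. Set $y_k=\mathrm{Solve}\big(P(x_k,H(x_k))\big)$.
> 3. Set $x_{k+1}=P(x_k,\gamma F(y_k,\xi_k))$.
>
> Return $\bar y_K=\frac1K\sum_{k<K}y_k$.

Without the call to Solve, this is SMP. The call permits a stepsize of order $1/(q\bar L)$ in place of $1/L$.

## 4 Convergence analysis of the nested sweeps

In Lemmas 3–6 we consider a proximal subproblem with at most $2d$ blocks, in which every $H_i$ is $\delta$-Lipschitz with $\delta=1/(16q)$.

Given $x\in X$ and a set $T$ of blocks, let $x[T]$ be a point $y$ that agrees with $x$ outside $T$ and satisfies $y^i=b_i(H_i(y))$ for $i\in T$. Such a point exists by Brouwer's theorem.

**Lemma 3 (Partial equilibria).** *The point $y=x[T]$ is unique, and*
$$\|y-x\|^2\le\sum_{i\in T}e_i(x^i,H_i(y))^2\le\mathcal E_T(x)^2.$$

*Proof.* The first inequality is Lemma 2(a). Since $x-y$ vanishes outside $T$, monotonicity and (3) give
$$\begin{aligned}\tfrac12\sum_{i\in T}e_i(x^i,H_i(y))^2&=\langle H(y),x-y\rangle+\sum_{i\in T}\big(\psi_i(x^i)-\psi_i(y^i)\big)\\&\le\langle H(x),x-y\rangle+\sum_{i\in T}\big(\psi_i(x^i)-\psi_i(y^i)\big)\le\tfrac12\mathcal E_T(x)^2.\end{aligned}$$
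For uniqueness, apply these inequalities with a second solution in place of $x$. ∎

The next lemma compares the situations in which a block is and is not selected. It is a leave-one-out stability estimate in the spirit of [3].

**Lemma 4 (Adding one block).** *For $i\notin T$,*
$$e_i\big(x^i,H_i(x[T])\big)\le(1+2\delta)\,e_i\big(x^i,H_i(x[T\cup\{i\}])\big).$$

*Proof.* Let $y=x[T]$ and $y'=x[T\cup\{i\}]$. Put $\Delta=\|y'-y\|$ and $h=\|y'^i-x^i\|_i\le\Delta$. Apply Lemma 2(b) to the blocks in $T$, and the Lipschitz bound to block $i$. This gives
$$0\le\langle H(y')-H(y),y'-y\rangle\le-(\Delta^2-h^2)+\delta\Delta h.$$
Hence $\Delta^2\le(1+\delta)\Delta h$, and so $\Delta\le2h$. By Lemma 2(c),
$$e_i(x^i,H_i(y))\le e_i(x^i,H_i(y'))+2\delta h.$$
Finally, $h\le e_i(x^i,H_i(y'))$ by Lemma 2(a). ∎

Gap functions are known to decrease along continuous-time best-response dynamics in monotone games [8]. We now obtain a counterpart for large discrete steps. The double counting resembles the sampling lemma of [7].

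**Lemma 5 (Contraction under a random partial solve).** *Let $T$ be a uniformly random $t$-subset of $S$, where $t<|S|$. Then*
$$\mathsf E\big[\mathcal E_S(x[T])^2\big]\le(1+2\delta)^2\Big(1-\frac t{|S|}\Big)\mathcal E_S(x)^2.$$

*Proof.* At $x[T]$, the blocks in $T$ have zero error and the other blocks have not moved. Apply Lemma 4, group the pairs $(T,i)$ by $U=T\cup\{i\}$, and apply Lemma 3:
$$\begin{aligned}\sum_{|T|=t}\mathcal E_S(x[T])^2&\le(1+2\delta)^2\sum_{|U|=t+1}\ \sum_{i\in U}e_i\big(x^i,H_i(x[U])\big)^2\\&\le(1+2\delta)^2\sum_{|U|=t+1}\mathcal E_U(x)^2=(1+2\delta)^2\binom{|S|-1}t\mathcal E_S(x)^2.\end{aligned}$$
Here $T$ and $U$ range over subsets of $S$. Divide by $\binom{|S|}t$. ∎

Computing $x[T]$ is a smaller problem with the same constant $\delta$, so we can recurse. A similar pattern of subsampling and recursion appears in Laplacian solvers [19].

**Lemma 6 (Accuracy of a sweep).** *The output $\hat x$ of $\mathrm{Sweep}(S,x)$ satisfies $[\![\mathcal E_S(\hat x)]\!]\le d^{-3}\mathcal E_S(x)$.*

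*Proof.* We use induction on $|S|$. Since $(1-\frac1{4q})^M\le d^{-3}$, it suffices to show that one step $x\mapsto x^+$, from any $x$, satisfies
$$[\![\mathcal E_S(x^+)]\!]\le\Big(1-\frac1{4q}\Big)\mathcal E_S(x).\tag{4}$$

If $S=\{i\}$, then Lemma 2(c) and 2(a) give
$$\mathcal E_S(x^+)\le\|H_i(x^+)-H_i(x)\|_{*i}\le\delta\,\mathcal E_S(x),$$
which implies (4).

Otherwise, let $y=x[T]$. Since $x^+$ agrees with $x$ outside $T$, we also have $y=x^+[T]$. Lemma 3 yields $\|x^+-y\|\le\mathcal E_T(x^+)$. Applying Lemma 2(c) to each block of $S\setminus T$ gives
$$\mathcal E_S(x^+)\le\mathcal E_{S\setminus T}(x^+)+\mathcal E_T(x^+)\le\mathcal E_S(y)+(1+\delta\sqrt{2d})\,\mathcal E_T(x^+).$$
By Lemma 5,
$$[\![\mathcal E_S(y)]\!]\le\Big(1+\frac1{8q}\Big)\Big(1-\frac1{2q}\Big)\mathcal E_S(x)\le\Big(1-\frac3{8q}\Big)\mathcal E_S(x).$$
The induction hypothesis, conditionally on $T$, gives $[\![\mathcal E_T(x^+)]\!]\le d^{-3}\mathcal E_S(x)$. Because $d\ge16$ and $q\le d$, we have $(1+\delta\sqrt{2d})d^{-3}\le d^{-5/2}\le1/(8q)$. This proves (4). ∎

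**Proposition 1 (Solving the proximal subproblem).** *Consider a proximal subproblem with $d$ blocks in which $H_i$ is $\gamma L_i$-Lipschitz and $\gamma\bar L\le1/(16q)$. Then $y=\mathrm{Solve}(y^0)$ satisfies $[\![\mathcal E(y)]\!]\le d^{-3}\mathcal E(y^0)$. The routine makes at most $d\chi^{O(1)}$ block queries and block prox steps.*

*Proof.* There are $\sum_ic_i\le2d$ copies. For a vector $\mathbf y$ of copies, let $A\mathbf y$ be the averaged point. Give each copy of block $i$ the norm $\|\cdot\|_i/\sqrt{c_i}$, the function $\psi_i/c_i$, and the mapping $H_i(A\mathbf y)/c_i$.

The function $\psi_i/c_i$ is $1$-strongly convex in this norm. The new mapping is monotone, because its monotonicity pairing equals $\langle H(A\mathbf y)-H(A\mathbf y'),A\mathbf y-A\mathbf y'\rangle$. The map $A$ is nonexpansive, so each block of the new mapping has Lipschitz constant $\gamma L_i/\sqrt{c_i}\le\delta$. Solve is exactly Sweep for this subproblem, and Lemma 6 applies.

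The squared error of a copy $u$ is $e_i(u,H_i(A\mathbf y))^2/c_i$. The initial error is therefore $\mathcal E(y^0)$. Since $e_i(\cdot,g)^2$ is convex, averaging the final copies does not increase the error.

Finally, the recursion reaches singletons within $k=\lceil\log_q2d\rceil$ levels. The number of steps is at most
$$M^{k+1}\le2dq^2(13\ln d)^{k+1}\le d\chi^{O(1)},$$
by (2). ∎

## 5 Rate of convergence analysis for the nested algorithm

The outer analysis follows Nemirovski's treatment of mirror-prox as an inexact proximal method [12].

**Lemma 7 (A recursive relation).** *Let Assumption 1 hold, let $\gamma\le1/(16q\bar L)$, and put $g_k=\gamma F(y_k,\xi_k)$. There is a random variable $r_k$ such that, for all $u\in X$,*
$$\langle g_k,y_k-u\rangle\le D(x_k,u)-D(x_{k+1},u)+r_k,\qquad\mathsf E[r_k]\le4\gamma^2\sigma^2-\tfrac14\mathsf E\|y_k-x_k\|^2.$$

*Proof.* By (3),
$$\tfrac12\sum_ie_i(y_k^i,g_k^i)^2=\langle g_k,y_k-x_{k+1}\rangle+D(x_k,y_k)-D(x_k,x_{k+1}).$$
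Combining this with Lemmas 1(a) and 2(c) gives the first claim, with
$$r_k=\mathcal E(y_k)^2+\|g_k-H(y_k)\|_*^2-\tfrac12\|y_k-x_k\|^2.$$
The middle term has expectation at most $4\gamma^2\sigma^2$ by Assumption 1(b).

To bound the first term, condition on $x_k$ and $\tilde\xi_k$. Let $y^*$ be the exact solution of the subproblem, and put $\rho=\|y^*-x_k\|$ and $y^0=P(x_k,H(x_k))$. The mapping $H$ has Lipschitz constant $\Lambda\le\sqrt d/32$. Lemma 2(b) gives $\|y^0-y^*\|\le\Lambda\rho$, and Lemma 2(c) then gives
$$\mathcal E(y^0)\le\|H(y^0)-H(x_k)\|_*\le\Lambda(1+\Lambda)\rho\le d\rho.$$
Thus $[\![\mathcal E(y_k)]\!]\le\rho/d^2\le\rho/3$ by Proposition 1. Lemma 3 shows that $\rho\le[\![y_k-x_k]\!]+[\![\mathcal E(y_k)]\!]$. Together these imply $[\![\mathcal E(y_k)]\!]\le\frac12[\![y_k-x_k]\!]$, which proves the second claim. ∎

**Theorem 1 (Rate statement under monotonicity).** *Let Assumption 1 hold and $\gamma\le1/(16q\bar L)$. Algorithm 2 returns $\bar y_K\in X$ with*
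$$\mathsf E[G(\bar y_K)]\le\frac{2\Theta}{\gamma K}+\frac92\gamma\sigma^2.$$
*Choose $\gamma=\min\{1/(16q\bar L),\epsilon/(9\sigma^2)\}$ and $K=\lceil4\Theta/(\gamma\epsilon)\rceil$. Then the expected gap is at most $\epsilon$, and the number of block queries and block prox steps is at most*
$$\chi^{O(1)}\,d\Big(1+\frac{\bar L\Theta}\epsilon+\frac{\sigma^2\Theta}{\epsilon^2}\Big).$$

*Proof.* Put $w_k=\gamma F(y_k)-g_k$. As in [9], define $v_0=x_0$ and $v_{k+1}=P(v_k,w_k)$. Monotonicity gives
$$\gamma\langle F(u),y_k-u\rangle\le\langle g_k,y_k-u\rangle+\langle w_k,v_k-u\rangle+\langle w_k,y_k-v_k\rangle.$$
Sum over $k$, use Lemmas 7 and 1(b), and maximize over $u$:
$$\gamma K\,G(\bar y_K)\le2\Theta+\sum_{k<K}\Big(r_k+\tfrac12\|w_k\|_*^2+\langle w_k,y_k-v_k\rangle\Big).$$
The sample $\xi_k$ is independent of $(y_k,v_k)$. Hence the last term has mean zero, and $\mathsf E\|w_k\|_*^2\le\gamma^2\sigma^2$. This proves the rate. Each iteration costs $2d$ steps and one call to Solve, so Proposition 1 gives the count. ∎

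**Corollary 1 (Rate statement under strong monotonicity).** *Suppose in addition that $F$ is $\mu$-strongly monotone, $D(x,u)\le\frac{L_\omega}2\|x-u\|^2$, and $\gamma\mu\le1/4$. Then*
$$\mathsf E[D(x_k,x^*)]\le\Big(1-\frac{\gamma\mu}{L_\omega}\Big)^kD(x_0,x^*)+\frac{4L_\omega\gamma\sigma^2}\mu.$$
*For $\sigma=0$ and the largest admissible $\gamma$, halving this bound costs $\chi^{O(1)}dL_\omega(1+\bar L/\mu)$ block queries.*

*Proof.* Take $u=x^*$ in Lemma 7. The expectation of the left side is at least $\gamma\mu\,\mathsf E\|y_k-x^*\|^2$. Moreover,
$$\gamma\mu\|y_k-x^*\|^2+\tfrac14\|y_k-x_k\|^2\ge\tfrac{\gamma\mu}2\|x_k-x^*\|^2\ge\tfrac{\gamma\mu}{L_\omega}D(x_k,x^*).$$
Unroll the resulting recursion. ∎

## 6 A multilevel algorithm for monotone equations with general noise

In this section all norms are Euclidean, and neither the queries nor the output need lie in $X$. Put $R=\max_{u\in X}\|u-x_0\|$.

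**Assumption 2 (Equations).** The mean mapping $F$ is monotone and satisfies (1) on $\mathbb R^n$. Each query uses a fresh sample, and $\mathsf E\|F(x,\xi)-F(x)\|^2\le\sigma^2$ for every $x$.

By Minty's theorem [2], the resolvent $J_\lambda=(I+\lambda F)^{-1}$ is defined everywhere and is nonexpansive. The Yosida approximation $F_\lambda=F\circ J_\lambda=(I-J_\lambda)/\lambda$ satisfies
$$\lambda\|F_\lambda(x)-F_\lambda(y)\|^2\le\langle F_\lambda(x)-F_\lambda(y),x-y\rangle.\tag{5}$$
In particular, $F_\lambda$ is $1/\lambda$-Lipschitz. Its block $F_i\circ J_\lambda$ is $L_i$-Lipschitz.

### 6.1 Sparse sampling

For a finitely supported nonnegative measure $m$ on $\mathbb R^n$, let $|m|$ be its mass, and put
$$mF=\int F\,dm,\qquad W(m)=\int(\|F\|^2+\sigma^2)\,dm.$$
The algorithm stores $m$ but never computes $mF$.

Fix $0<\gamma\le d/L_\Sigma$ and $s>0$, and let $\ell_i=L_i+1/\gamma$. The routine $\mathrm{Sparse}(x,\lambda,m)$ treats the blocks independently. For block $i$ it draws a Poisson number of points, with mean $s\lambda\ell_i|m|$. The points $y_j$ are independent with law $m/|m|$. The output is
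$$\hat x^i=x^i-\frac1{s\ell_i}\sum_jF_i(y_j,\xi_j).$$

The sampling error may be large in norm, but its effect on $F_\lambda$ is small.

**Lemma 8 (Effect of independent block noise).** *The output $\hat x$ has mean $\bar x=x-\lambda\,mF$, and*
$$\mathsf E\|\hat x-\bar x\|^2\le\frac{\lambda\gamma W(m)}s,\qquad\mathsf E\|F_\lambda(\hat x)-F_\lambda(\bar x)\|^2\le\frac{W(m)}s.$$
*The expected number of queries is at most $2sd|m|\lambda/\gamma$.*

*Proof.* The blocks of $\zeta=\hat x-\bar x$ are independent centered compound Poisson sums, with
$$\mathsf E\|\zeta^i\|^2=\frac\lambda{s\ell_i}\int\mathsf E\|F_i(y,\xi)\|^2\,dm(y).$$
Thus $\sum_i\ell_i\mathsf E\|\zeta^i\|^2\le\lambda W(m)/s$. The first bound follows from $\ell_i\ge1/\gamma$.

Let $\zeta^{(i)}$ be $\zeta$ with block $i$ set to zero. It is independent of $\zeta^i$. By (5),
$$\begin{aligned}\lambda\,\mathsf E\|F_\lambda(\hat x)-F_\lambda(\bar x)\|^2&\le\sum_i\mathsf E\big\langle F_i(J_\lambda(\bar x+\zeta))-F_i(J_\lambda(\bar x+\zeta^{(i)})),\zeta^i\big\rangle\\&\le\sum_iL_i\,\mathsf E\|\zeta^i\|^2.\end{aligned}$$
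This gives the second bound. The query count follows from $\sum_i\ell_i\le2d/\gamma$. ∎

### 6.2 Recursive computation of the resolvent

Let $Q=56q$, and let $h$ be the least integer with $q^h\ge32Qd$. For $0\le k\le h$, set
$$\lambda_k=\gamma Q^{k-h},\qquad a_k=28^kdQ^{-h}.$$
These choices give
$$2^ka_k\le\frac1{32Q}.\tag{6}$$
The remaining parameters are
$$s=\frac{25Q^34^h}{a_0^2},\qquad\beta_t=\max\Big\{\frac2{t+2},\frac1Q\Big\},\qquad t_0=2Q+\lceil Q\ln(1/a_0)\rceil.$$

We obtain $J_{Q\lambda}$ from $J_\lambda$ by a Halpern iteration. The next estimate adapts the argument of Sabach and Shtern [17].

**Lemma 9 (Exact anchored iteration).** *Given $x$, let $v=F_{Q\lambda}(x)$, $p=J_{Q\lambda}(x)$ and $w=p+\lambda v$. Then $J_\lambda(w)=p$ and $F_\lambda(w)=v$. The sequence defined by $z_1^\circ=x$ and $z_{t+1}^\circ=\beta_tx+(1-\beta_t)J_\lambda(z_t^\circ)$ satisfies*
$$\|F_\lambda(z_t^\circ)\|\le4Q\beta_t\|v\|\quad(t\ge1),\qquad\|z_t^\circ-w\|\le a_0Q\lambda\|v\|\quad(t\ge t_0).$$

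*Proof.* See Appendix 9.2. ∎

> **Algorithm 3.** $\mathrm{Res}_k(x)$, which returns a probability measure
>
> $\mathrm{Res}_0(x)$ is the unit mass at $x$.
>
> To compute $\mathrm{Res}_{k+1}(x)$, set $m_1=0$. For $t=1,\dots,t_0+Q-1$, set
> $$\hat z_t=\mathrm{Sparse}(x,\lambda_k,m_t),\qquad\pi_t=\mathrm{Res}_k(\hat z_t),\qquad m_{t+1}=(1-\beta_t)(m_t+\pi_t).$$
> Return the average of the last $Q$ measures $\pi_t$.

Each $m_t$ is a combination of earlier $\pi_j$ with deterministic nonnegative weights. Since $\beta_t\ge1/Q$, induction gives $|m_t|\le Q-1$.

**Proposition 2 (Accuracy of the recursion).** *Let Assumption 2 hold. For every $x$ and $k\le h$, put $\rho=\|F_{\lambda_k}(x)\|+\sigma$. Then $\pi=\mathrm{Res}_k(x)$ satisfies*

(a) $[\![\pi F-F_{\lambda_k}(x)]\!]\le a_k\rho$;

(b) $\mathsf E\int\|y-J_{\lambda_k}(x)\|^2d\pi(y)\le(a_k\gamma\rho)^2$;

(c) $\mathsf E[W(\pi)]\le4^{k+1}\rho^2$.

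*A call to $\mathrm{Res}_h$ makes at most $d\chi^{O(1)}$ block queries in expectation.*

*Proof.* The mapping $F$ is $d/\gamma$-Lipschitz, and $\|x-J_{\lambda_0}(x)\|=\lambda_0\|F_{\lambda_0}(x)\|$. Since $\lambda_0d/\gamma=a_0\le1$, statements (a)–(c) hold for $k=0$.

Assume they hold for some $k<h$. Write $\lambda=\lambda_k$ and $a=a_k$. Take $v,p,w,z_t^\circ$ from Lemma 9, and let $\rho=\|v\|+\sigma$. The points $z_t=x-\lambda\,m_tF$ obey
$$z_{t+1}=\beta_tx+(1-\beta_t)(z_t-\lambda\,\pi_tF).\tag{7}$$
Put $\rho_t=[\![\,\|F_\lambda(\hat z_t)\|+\sigma\,]\!]$. The hypothesis at level $k$ will be applied to $\pi_t$ conditionally on $\hat z_t$.

**(Step 1) Tracking the exact iteration.** We prove by induction on $t$ that
$$[\![z_t-z_t^\circ]\!]\le6aQ\lambda\rho,\qquad\mathsf E[W(m_t)]\le sa^2\rho^2.\tag{8}$$
Both left sides vanish for $t=1$. If (8) holds at $t$, Lemma 8 gives
$$[\![F_\lambda(\hat z_t)-F_\lambda(z_t)]\!]\le a\rho,\qquad[\![\hat z_t-z_t]\!]\le a\gamma\rho.\tag{9}$$
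Using Lemma 9, (6), and $Q\beta_t\ge1$, we obtain
$$\rho_t\le4Q\beta_t\rho+6aQ\rho+a\rho\le5Q\beta_t\rho.$$
Statement (a) at level $k$ and (9) now give
$$[\![\pi_tF-F_\lambda(z_t)]\!]\le a\rho_t+a\rho\le6aQ\beta_t\rho.$$
By (7) and the nonexpansiveness of $J_\lambda$,
$$[\![z_{t+1}-z_{t+1}^\circ]\!]\le(1-\beta_t)\,6aQ\lambda\rho+\beta_t\,6aQ\lambda\rho=6aQ\lambda\rho.$$
Statement (c) gives $\mathsf E[W(\pi_j)]\le4^h\cdot25Q^2\rho^2$ for all $j\le t$. Since $|m_{t+1}|\le Q$, the choice of $s$ gives the second part of (8) at $t+1$.

**(Step 2) The last $Q$ iterations.** For $t_0\le t\le t_0+Q$, Lemma 9 and (8) yield
$$[\![z_t-w]\!]\le7aQ\lambda\rho.\tag{10}$$
In the last $Q$ iterations we therefore have $\rho_t\le\rho+7aQ\rho+a\rho\le2\rho$. This proves (c) at level $k+1$.

For (b), use
$$\|y-p\|\le\|y-J_\lambda(\hat z_t)\|+\|\hat z_t-z_t\|+\|z_t-w\|.$$
When $y$ is drawn from $\pi_t$, the root mean square of the right side is at most $(2+1+7)a\gamma\rho$, because $Q\lambda\le\gamma$. This is less than $a_{k+1}\gamma\rho$.

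For (a), note that $\beta_t=1/Q$ in these iterations and that $w=\frac1Qx+(1-\frac1Q)(w-\lambda v)$. Thus (7) can be rewritten as
$$\lambda(\pi_tF-v)=z_t-z_{t+1}-\frac{z_{t+1}-w}{Q-1}.$$
Sum over the last $Q$ iterations and divide by $Q\lambda$. The differences telescope, and (10) gives
$$[\![\pi F-v]\!]\le\Big(2+\frac Q{Q-1}\Big)7a\rho\le28a\rho=a_{k+1}\rho.$$

**(Step 3) Cost.** We have $h=O(\log_qd)$ and $1/a_0\le56^h\cdot32Qq\le\chi^{O(1)}$. Hence $s\le\chi^{O(1)}$, and $\tau=t_0+Q$ satisfies $\tau/Q=O(\ln d)$.

The routine $\mathrm{Res}_k$ is called at most $\tau^{h-k}$ times. By Lemma 8, the calls to Sparse made directly by one of them cost at most $2sd\tau Q^{k-h}$ expected queries. The total is at most $2sd\tau h(\tau/Q)^h\le d\chi^{O(1)}$, by (2). ∎

### 6.3 The outer iteration

**Theorem 2 (Rate statement for monotone equations).** *Let Assumption 2 hold and $\gamma\le d/L_\Sigma$. For $j=0,\dots,K-1$, set*
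$$\pi_j=\mathrm{Res}_h(x_j),\qquad x_{j+1}=\mathrm{Sparse}(x_j,\gamma,\pi_j).$$
*Then $\bar y_K=\frac1K\sum_j\int y\,d\pi_j(y)$ satisfies*
$$\mathsf E[G(\bar y_K)]\le\frac{R^2}{\gamma K}+\frac{\gamma\sigma^2}2.$$
*Choose $\gamma=\min\{d/L_\Sigma,\epsilon/\sigma^2\}$ and $K=\lceil2R^2/(\gamma\epsilon)\rceil$. Then the expected gap is at most $\epsilon$, and the expected number of block queries is at most*
$$\chi^{O(1)}\Big(d+\frac{L_\Sigma R^2}\epsilon+\frac{d\sigma^2R^2}{\epsilon^2}\Big).$$

*Proof.* We use a relative-error proximal argument, as in [11]. Write $x_{j+1}=x_j-\gamma\,\pi_jF+\zeta_j$, where $\zeta_j$ has mean zero given $\pi_j$ and the past. Monotonicity gives
$$\gamma\int\langle F(u),y-u\rangle d\pi_j\le\gamma\langle\pi_jF,x_j-u\rangle+\gamma\int\langle F(y),y-x_j\rangle d\pi_j.$$
The first term on the right equals
$$\tfrac12\|x_j-u\|^2-\tfrac12\|x_{j+1}-u\|^2+\tfrac12\|\gamma\,\pi_jF-\zeta_j\|^2+\langle\zeta_j,x_j-u\rangle.$$
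For $u\in X$ we also have
$$\sum_j\langle\zeta_j,x_j-u\rangle\le\sum_j\langle\zeta_j,x_j-x_0\rangle+\tfrac12R^2+\tfrac12\Big\|\sum_j\zeta_j\Big\|^2.$$
Sum over $j$, maximize over $u$, and take expectations. This gives $\gamma K\,\mathsf E[G(\bar y_K)]\le R^2+\sum_j\mathsf E[r_j]$, where
$$r_j=\tfrac{\gamma^2}2\|\pi_jF\|^2+\|\zeta_j\|^2+\gamma\int\langle F(y),y-x_j\rangle d\pi_j.$$

Put $v=F_\gamma(x_j)$ and $p=J_\gamma(x_j)=x_j-\gamma v$. Then
$$r_j=-\tfrac{\gamma^2}2\|v\|^2+\tfrac{\gamma^2}2\|\pi_jF-v\|^2+\|\zeta_j\|^2+\gamma\int\langle F(y),y-p\rangle d\pi_j.$$
By Proposition 2, Lemma 8 and the Cauchy–Schwarz inequality,
$$\mathsf E[r_j\mid x_j]\le-\tfrac{\gamma^2}2\|v\|^2+\gamma^2\Big(\frac{a_h^2}2+\frac{4^{h+1}}s+2^{h+1}a_h\Big)(\|v\|+\sigma)^2.$$
The sum in parentheses is at most $1/4$, by (6) and the choice of $s$. Hence $\mathsf E[r_j]\le\gamma^2\sigma^2/2$, which proves the rate. Each outer iteration costs at most $d\chi^{O(1)}$ expected queries. ∎

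## 7 Lower bounds

We take Euclidean norms, $\omega_i=\frac12\|\cdot\|^2$ and $x_0=0$. An *instance* satisfies both Assumptions 1 and 2, and its mapping has a zero in $X$. The set $X$ is a product of centered balls whose radii satisfy $\sum_ir_i^2=R^2$. Thus $\Theta=R^2/2$, and $G\ge0$ on $\mathbb R^n$.

The block dimensions are unrestricted. An algorithm sees $F$ only through block queries. It may query or output any point of $\mathbb R^n$, and it may reuse samples.

**Theorem 3 (Lower bounds for block queries).** *Let $0<\epsilon\le2^{-17}R^2\min_iL_i$.*

(a) *Suppose a randomized algorithm attains $\mathsf E[G]\le\epsilon$ on every instance with at most $N$ expected queries. Then*
$$N\ge\max\Big\{2^{-16}\frac{L_\Sigma R^2}\epsilon,\ 2^{-12}\frac{d\sigma^2R^2}{\epsilon^2}\Big\}.$$

(b) *Let $\sigma=0$ and $L_i=\bar L$ for all $i$. Suppose a deterministic algorithm attains $G\le\epsilon$ on every instance with at most $N$ queries. Then*
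$$N\ge\frac{d^{3/2}\bar LR^2}{91\,\epsilon}.$$

*Proof.* Steps 1 and 3 use chain constructions in the tradition of [13]. The rounds in Step 3 adapt the finite-sum argument of Woodworth and Srebro [20]. In these two steps we may replace $N$ by $\max\{N,d\}$, because the claimed bounds exceed $d$.

**(Step 1) The first term in (a).** Put $p_i=L_i/L_\Sigma$, $r_i^2=p_iR^2$ and $K_i=\lceil4Np_i\rceil$. Each $F_i$ will depend only on $x^i$, so $G$ is a sum of nonnegative block gaps. We describe one block and drop its index.

The block has $K$ groups of $B$ coordinates. Independently for each $k$, let $u_k$ be a uniformly random standard basis vector in group $k$. Let $\Pi$ be the projection onto the ball of radius $r/4$. Set $a=r/(4\sqrt K)$ and $\theta=a/(2K)$, and define
$$T(x)=au_1+\sum_{k<K}(\langle u_k,\Pi x\rangle-\theta)_+u_{k+1},\qquad f(x)=\tfrac L2\,(x-T(x)).$$
The map $T$ is nonexpansive and $\|T(x)\|\le r/2$. Hence $f$ is monotone and $L$-Lipschitz. It vanishes at $x^*=\sum_k(a-(k-1)\theta)u_k$, which has norm at most $r/4$.

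The block gap at $x$ is at least $Lr^2/(512K)$ in each of two cases.

- If $\|x\|>2r$, the comparison point $u=rx/\|x\|$ gives a gap of at least $Lr^2/4$.
- If $\langle u_K,x\rangle\le\theta$, take $u=x^*-\frac a4u_K$. Then $f(u)=-\frac{La}8u_K$, and the gap is at least $La^2/32$.

Now simulate the algorithm for at most $2N$ queries. Answer the $j$th query to a block with the sum in $T$ restricted to $k<j$. After $j$ queries to a block, its vectors $u_k$ with $k>j$ are still uniform given the simulated transcript. Call these vectors hidden.

A point of norm at most $2r$ has at most $4r^2/\theta^2$ coordinates above $\theta$. Its inner product with some hidden vector therefore exceeds $\theta$ with conditional probability at most $4r^2/(\theta^2B)$. Take $B$ large. With probability at least $3/4$, this happens for no projected query and for no output block of norm at most $2r$. On this event the simulated and real runs agree.

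By Markov's inequality, the real run stops within $2N$ queries with probability at least $1/2$. Both events hold with probability at least $1/4$.

When they do, the blocks queried at least $K_i$ times have total weight $\sum p_i\le1/2$. The blocks with $p_i<1/(4d)$ have total weight at most $1/4$. Every remaining block has $K_i\le8Np_i$ and falls under one of the two cases above. It contributes at least $p_iL_\Sigma R^2/(2^{12}N)$ to the gap. Averaged over instances, the expected gap is thus at least $2^{-16}L_\Sigma R^2/N$.

**(Step 2) The second term in (a).** We use Assouad's testing argument. Take scalar blocks with $r_i=r=R/\sqrt d$, and put $\mu=32\epsilon/R^2\le\min_iL_i$. For a uniformly random $\eta\in\{\pm1\}^d$, let
$$F_i(x,\xi)=\mu(x^i-\eta_ir)+\xi^i,\qquad\xi\sim\mathcal N\big(0,\tfrac{\sigma^2}dI\big).$$
A block with $\eta_ix^i\le0$ has gap at least $\mu r^2/4$.

The relative entropy between the transcripts under $\eta$ and under $\eta$ with sign $i$ flipped is at most $2\mu^2R^2/\sigma^2$ times the expected number of queries to block $i$. If $N\le2^{-12}d\sigma^2R^2/\epsilon^2$, its average over $\eta$ and $i$ is at most $1/2$. By the inequalities of Pinsker and Jensen, the average total variation distance is at most $1/2$.

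Hence the output has $\eta_ix^i\le0$ with average probability at least $1/4$. The expected gap is then at least $\mu R^2/16=2\epsilon$, a contradiction.

**(Step 3) Part (b).** Take $r_i=R/\sqrt d$. Divide the queries into $K\le4N/d$ rounds of at most $\lfloor d/2\rfloor$ queries each. Set $a=R/\sqrt{2K}$ and $c=\bar L\sqrt{d/8}$. We construct orthonormal vectors $u_1,\dots,u_K$ and define
$$F(x)=c\sum_{j=1}^K\big(\alpha_j(x)-\alpha_{j-1}(x)\big)u_j,\qquad\alpha_0=a,\quad\alpha_j(x)=\langle u_j,x\rangle.$$

During round $k$, answer queries using only the terms with $j<k$. At the end of the round, choose a unit vector $u_k$ spread equally over $\lceil d/2\rceil$ blocks that were not queried in that round. Choose each of its blocks orthogonal to the same block of every earlier $u_j$ and of every query point so far. For $k=K$, also make it orthogonal to the output. This is possible when the block dimensions are large.

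The answers agree with $F$. Indeed, at a query of round $k$ the terms with $j>k$ vanish, and $u_k$ is zero on the queried block.

The mapping $F$ is monotone, since its linear part on the span of the $u_j$ is $c$ times the identity minus a nonexpansive shift. For fixed $i$, the vectors $u_j^i$ are orthogonal and have squared norm at most $2/d$. Thus $F_i$ has Lipschitz constant at most $2c\sqrt{2/d}=\bar L$.

The set $X$ contains both the zero $x^*=a\sum_ju_j$ and the point $u=x^*-\frac a2u_K$. Since $F(u)=-\frac{ca}2u_K$, the output $x$ satisfies
$$G(x)\ge\langle F(u),x-u\rangle=\frac{ca^2}4\ge\frac{d^{3/2}\bar LR^2}{91N}.\qquad∎$$

## 8 Concluding remarks

For monotone Cartesian variational inequalities with equal block constants and exact queries, the dimension-free Euclidean complexity is of order $d^{3/2}\bar LR^2/\epsilon$ for deterministic methods and $d^{1+o(1)}\bar LR^2/\epsilon$ for randomized ones. For monotone equations, the randomized complexity is determined up to $d^{o(1)}$ for all block constants and noise levels.

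Three questions remain. First, the factor $\chi^{O(1)}$ is large for moderate $d$, so our results are asymptotic and we claim no practical speedup. We do not know whether it can be made polylogarithmic. Second, for constrained problems with very uneven constants, a gap remains between $L_\Sigma$ and $d\bar L$, and the bound of [5] can be smaller than that of Theorem 1. Third, we do not know whether Theorem 1 holds under a pointwise variance bound alone.

## 9 Appendix

### 9.1 Proof of Lemma 2

Drop the index $i$, and write $b=b(g)$ and $e=e(u,g)$. Strong convexity gives, for all $v\in X_i$,
$$\langle g,v\rangle+\psi(v)\ge\langle g,b\rangle+\psi(b)+\tfrac12\|v-b\|^2.\tag{11}$$
Taking $v=u$ proves (a). For (b), take $v=b(g')$ and add the inequality with $g$ and $g'$ exchanged.

For (c), let $t=\|g'-g\|_*$. By (11) and (a), every $v\in X_i$ satisfies
$$\langle g',u-v\rangle+\psi(u)-\psi(v)\le\tfrac12e^2-\tfrac12\|v-b\|^2+t\,(e+\|v-b\|)\le\tfrac12(e+t)^2.$$
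Maximize over $v$. ∎

### 9.2 Proof of Lemma 9

Since $v=F(p)$, we have $J_\lambda(w)=p$ and $F_\lambda(w)=v$. Set $z_0^\circ=x$, which is consistent with the recursion because $\beta_0=1$. From $x=p+Q\lambda v$ we get
$$z_{t+1}^\circ-w=(1-\beta_t)\big(J_\lambda(z_t^\circ)-p\big)+(Q\beta_t-1)\lambda v.$$
Induction gives $\|z_t^\circ-w\|\le Q\lambda\|v\|$. For $t\ge2Q$ the last term vanishes, so the distance contracts by $1-1/Q$ at each step. This proves the bound for $t\ge t_0$.

It also follows that $\|J_\lambda(z_t^\circ)-x\|\le C$, where $C=2Q\lambda\|v\|$. Let $\Delta_t=\|z_{t+1}^\circ-z_t^\circ\|$. Then $\Delta_0=0$ and
$$\Delta_t\le(1-\beta_t)\Delta_{t-1}+(\beta_{t-1}-\beta_t)C.$$
Since $1/\beta_t-1/\beta_{t-1}\le1/2$, induction gives $\Delta_t\le\beta_tC$. Finally,
$$\lambda\|F_\lambda(z_t^\circ)\|\le\Delta_t+\beta_t\|x-J_\lambda(z_t^\circ)\|\le4Q\lambda\beta_t\|v\|.\qquad∎$$

## References

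1. A. Alacaoglu and Y. Malitsky. Stochastic variance reduction for variational inequality methods. *COLT*, 2022.
2. H. H. Bauschke and P. L. Combettes. *Convex Analysis and Monotone Operator Theory in Hilbert Spaces*. Springer, 2011.
3. O. Bousquet and A. Elisseeff. Stability and generalization. *J. Mach. Learn. Res.* 2, 2002.
4. Y. Carmon, Y. Jin, A. Sidford and K. Tian. Variance reduction for matrix games. *NeurIPS*, 2019.
5. J. Diakonikolas. A block coordinate and variance-reduced method for generalized variational inequalities of Minty type. arXiv:2411.00979.
6. M. Fukushima. Equivalent differentiable optimization problems and descent methods for asymmetric variational inequality problems. *Math. Program.* 53, 1992.
7. B. Gärtner and E. Welzl. A simple sampling lemma: analysis and applications in geometric optimization. *Discrete Comput. Geom.* 25, 2001.
8. J. Hofbauer and W. H. Sandholm. Stable games and their dynamics. *J. Econom. Theory* 144, 2009.
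9. A. Juditsky, A. Nemirovski and C. Tauvel. Solving variational inequalities with stochastic mirror-prox algorithm. *Stoch. Syst.* 1, 2011.
10. G. Kotsalis, G. Lan and T. Li. Simple and optimal methods for stochastic variational inequalities, I: operator extrapolation. arXiv:2011.02987.
11. R. D. C. Monteiro and B. F. Svaiter. On the complexity of the hybrid proximal extragradient method for the iterates and the ergodic mean. *SIAM J. Optim.* 20, 2010.
12. A. Nemirovski. Prox-method with rate of convergence $O(1/t)$ for variational inequalities with Lipschitz continuous monotone operators and smooth convex-concave saddle point problems. *SIAM J. Optim.* 15, 2004.
13. A. Nemirovski and D. Yudin. *Problem Complexity and Method Efficiency in Optimization*. Wiley, 1983.
14. Yu. Nesterov. Efficiency of coordinate descent methods on huge-scale optimization problems. *SIAM J. Optim.* 22, 2012.
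15. N. T. Nguyen, I. Dorofeev, I. Podlipnova, Y. Dorn and A. Gasnikov. Complexity of multiblock convex–concave saddle-point problems with general smooth coupling. arXiv:2610.12656.
16. N. Nguyen-Trung, I. Necoara and Q. Tran-Dinh. Optimistic gradient algorithms with randomized coordinate and variance reduction strategies for composite inclusions. arXiv:2611.00334.
17. S. Sabach and S. Shtern. A first order method for solving convex bilevel optimization problems. *SIAM J. Optim.* 27, 2017.
18. C. Song and J. Diakonikolas. Cyclic coordinate dual averaging with extrapolation. arXiv:2102.13244.
19. D. A. Spielman and S.-H. Teng. Nearly-linear time algorithms for graph partitioning, graph sparsification, and solving linear systems. *STOC*, 2004.
20. B. Woodworth and N. Srebro. Tight complexity bounds for optimizing composite objectives. *NeurIPS*, 2016.
21. F. Yousefian, A. Nedić and U. V. Shanbhag. On stochastic mirror-prox algorithms for stochastic Cartesian variational inequalities: randomized block coordinate and optimal averaging schemes. arXiv:1610.08195.
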